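# Private information retrieval with private noisy side information: a counterexample and a short proof of the corrected theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of ZivariFard and Chou (arXiv:2308.12374) gives a formula for the optimal download cost of private information retrieval (PIR) with private noisy side information. That theorem is false as stated, so it cannot be proved at full strength. With two non-colluding servers and three files whose bits are erased with probabilities 1, 1/2, 1/2, the formula gives 22/16, while the optimal cost is 23/16. We give a short, self-contained proof of a corrected theorem. The formula is always a lower bound, and it is always exact if the assignment of channels to files may be revealed. In the original model it is exact in three parameter regimes. For binary erasure channels it fails everywhere outside those regimes.

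## 1. Introduction

### The model

We use the model of [1]. Logarithms are to base 2. Each of $N$ servers stores $K$ independent uniform files $X=(X_1,\dots,X_K)$, where $X_k\in\mathcal X^n$ and $\mathcal X$ is finite. Any $T$ servers may collude. Put $\rho=T/N$.

There is a public list $W_1,\dots,W_K$ of discrete memoryless channels, with repetitions allowed. A uniformly random assignment $M$ distributes these channels among the files. The client knows $M$ and the channel outputs $Y$. She wants file $Z$, which is uniform among the files not given to her noiselessly. The pair $(Z,M)$ is independent of $X$. We call each of its possible values $(z,m)$ a *request*.

From $(Z,M,Y)$ and private randomness, the client forms queries $Q=(Q_1,\dots,Q_N)$ of $o(n)$ bits. Server $j$ returns a function $A_j$ of $(Q_j,X)$, whose length may depend on $Q_j$. Write $V_j=(Q_j,A_j)$, $V_J=(V_j)_{j\in J}$ and $V=V_{[N]}$. There are two requirements.

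- **Recovery.** The client decodes $X_Z$ from $(Z,M,Y,V)$ with error probability tending to 0.
- **Privacy.** If $|J|=T$, then $(V_J,X)$ is independent of $(Z,M)$.

Giving $Q$ to the decoder makes no difference, since the servers can echo it at negligible cost.

The cost $R$ is the expected total answer length divided by $n$. Let $C$ be the infimum of the asymptotically achievable costs. Let $C_{\rm pub}\le C$ be the same infimum when $M$ may be revealed, that is, when privacy is weakened to $I(V_J,X;Z\mid M)=0$.

For a channel $W$, let $h(W)$ be the entropy of a uniform input letter given the output. Order the channels so that the numbers $h_k=h(W_k)$ satisfy $h_1\ge\dots\ge h_K$, and assume $h_1>0$. Define

$$\Phi=\sum_{k=1}^K\rho^{k-1}h_k .$$

With equal channels grouped together, **Theorem 1 of [1] is the assertion $C=\Phi$.**

### Previous results

Sun and Jafar proved $C=\Phi$ when there is no side information [2, 3]. When each file is either fully known or fully unknown, it was proved by Kadhe et al. for one server [4] and by Chen, Wang and Jafar in general [5]. Wei and Ulukus obtained the same expression for $T=1$ when the client knows prefixes of some files [6]. The expression is also the optimal cost for files of public unequal lengths. This is due to Vithana, Banawan and Ulukus for $T=1$ [7], and to Nomeir, Aytekin and Ulukus with collusion [8].

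For general channels, I know of no argument other than that of [1], and of no earlier correction.

### Results

Call a file *intermediate* if the entropy of its channel lies strictly between $0$ and $h_1$. Let $r$ be the number of intermediate files.

**Theorem A (corrected theorem).**

1. For all channels and all $K,N,T$, we have $C\ge C_{\rm pub}=\Phi$.
2. For all channels, $C=\Phi$ if $T=N$, or $r=0$, or $T=r=1$.
3. For binary erasure channels, $C>\Phi$ in every other case.

**Theorem B.** For binary erasure channels with erasure probabilities $\varepsilon_1\ge\dots\ge\varepsilon_K$ (so $h_k=\varepsilon_k$),

$$C\ \ge\ \sum_{k=1}^K\varepsilon_k\prod_{i<k}\Bigl(1-(1-\rho)\frac{\varepsilon_i}{\varepsilon_1}\Bigr).\tag{1}$$

Equality holds if $T=1$ and $\varepsilon_1=1$.

Theorem A(3) and Theorem B are new. Parts (1) and (2) of Theorem A recover the full converse of [1], and its achievability claim in the stated regimes, by simpler arguments. The converse is one recursion. The constructions need no nested source codes and no decoding by levels. The bound $C_{\rm pub}\le\Phi$ could also be deduced from [8] and [12], but we prove it directly.

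We assume no result about PIR. We use only basic entropy inequalities, the inequalities of Fano and Pinsker, and the law of large numbers. The disproof needs only Sections 2 and 3. The exact value of $C$ for general channels remains open.

## 2. The converse

The recursion below is that of Sun and Jafar [2, 3]. One point needs care. The queries may depend on $Y$, and privacy does not fix the joint law of $(V_J,Y)$. We therefore condition on freshly sampled side information.

For a list of channels $\omega=(\omega_1,\dots,\omega_K)$, let $Y^\omega$ be obtained by passing each $X_k$ through $\omega_k$ with fresh noise. Thus $V-X-Y^\omega$ is a Markov chain. Say that $\omega$ *covers* $m$ if, for every $k$, the channel that $m$ assigns to file $k$ can be simulated by post-processing the output of $\omega_k$.

**Lemma 1.** Under the request $(z,m)$, if $\omega$ covers $m$, then $H(X_z\mid V,Y^\omega)=o(n)$.

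*Proof.* By data processing, we may assume that $\omega$ is the list assigned by $m$. Each request has a fixed positive probability, so Fano's inequality gives $H(X_z\mid V,Y)=o(n)$.

We use Marton's coupling [10]. Number the $Kn$ letters of $Y$ as $Y(1),Y(2),\dots$. Given $(X,Q)$, generate pairs $(Y(i),Y'(i))$ successively, each from a maximal coupling of these two laws:

- the true law of $Y(i)$ given $X$, $Q$ and the earlier letters $Y(<i)$;
- the channel's output law given the $i$th letter of $X$.

Then $(X,Q,Y)$ has its true law, and $(X,Q,Y')$ has the law of $(X,Q,Y^\omega)$. The second law above is also the law of $Y(i)$ given $(X,Y(<i))$. Hence Pinsker's and Jensen's inequalities give

$$\sum_i \Pr[Y(i)\ne Y'(i)]^2\le\sum_i I\bigl(Y(i);Q\mid X,Y(<i)\bigr)\le H(Q)=o(n).$$

The average disagreement probability therefore tends to 0. Applying Fano's inequality to each letter gives $H(Y\mid Y')=o(n)$. Finally,

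$$H(X_z\mid V,Y')\le H(X_z\mid V,Y)+H(Y\mid Y')=o(n).\qquad\square$$

Under a given request, define

$$G_t(\omega)=\frac{N}{tn}\ \operatorname*{avg}_{|J|=t}H(V_J\mid Y^\omega),\qquad G=G_T .$$

By submodularity of entropy, $t\mapsto tG_t$ is concave on $\{0,\dots,N\}$, with value 0 at 0. Hence $G_1\ge\dots\ge G_N$, which is Han's inequality. Since the queries are short, $G_1\le R+o(1)$.

By privacy, **$G_t$ does not depend on the request when $t\le T$.**

Let $\omega^z$ be $\omega$ with its $z$th channel replaced by the identity.

**Lemma 2.** Under the request $(z,m)$, if $\omega$ covers $m$, then

$$G(\omega)\ \ge\ G_N(\omega)\ =\ h(\omega_z)+G_N(\omega^z)-o(1)\ \ge\ h(\omega_z)+\rho\,G(\omega^z)-o(1).\tag{2}$$

*Proof.* The first step is Han's inequality. The second is the identity

$$H(V\mid Y^\omega)=I(V;X_z\mid Y^\omega)+H(V\mid Y^\omega,X_z),$$

in which the mutual information is $nh(\omega_z)-o(n)$ by Lemma 1. The third holds because $V$ determines every $V_J$. $\square$

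**Proof that $C\ge C_{\rm pub}\ge\Phi$.** Let $m_0$ assign $W_k$ to file $k$. For $1\le k\le K+1$, put

$$g_k=G(\mathrm{id},\dots,\mathrm{id},W_k,\dots,W_K)\ge0 .$$

Whenever $h_k>0$, apply (2) to the request $(k,m_0)$. This gives

$$R+o(1)\ge g_1,\qquad g_k\ge h_k+\rho g_{k+1}-o(1).\tag{3}$$

Hence $R\ge\Phi-o(1)$. Only requests with the same assignment were compared. So the argument also applies under the weaker privacy condition, separately for each value of $M$. $\square$

## 3. The counterexample

Hiding $M$ allows us to compare different assignments. We combine this with a standard property of erasure channels, familiar from EXIT functions [11].

**Lemma 3.** Let $\xi$ be a uniform $n$-bit string independent of $U$, and let $V$ be any finite random variable. Obtain $\xi^s$ by erasing each bit with probability $s$, independently of everything else. Then $\varphi(s)=H(V\mid U,\xi^s)$ is concave, and

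$$s\varphi'(s)=\sum_i I(\xi_i;V\mid U,\xi^s).$$

*Proof.* Give bit $i$ its own erasure probability $s_i$, and let $O_i$ denote the outputs at the other positions. The entropy is affine in $s_i$, with slope

$$I(\xi_i;V\mid U,O_i)=1-H(\xi_i\mid V,U,O_i).$$

This slope does not increase when the other bits are erased more often. The derivative $\varphi'(s)$ is the sum of the slopes at $s_1=\dots=s_n=s$, so it is nonincreasing. Also, $I(\xi_i;V\mid U,\xi^s)$ is $s$ times the $i$th slope. $\square$

**Proof of (1).** Denote each erasure channel by its erasure probability. Put $e=\varepsilon_1$ and $\lambda_k=\varepsilon_k/e$. Consider the list

$$\omega=(0,\dots,0,e,\varepsilon_{k+1},\dots,\varepsilon_K),$$

with $e$ in position $k$. It covers the assignment obtained from $m_0$ by exchanging the channels of files 1 and $k$. Requesting file $k$ under that assignment, (2) gives

$$G(\omega)\ge e+\rho g_{k+1}-o(1).$$

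By Lemma 3, $G$ is concave in its $k$th argument. Therefore

$$g_k\ \ge\ \lambda_kG(\omega)+(1-\lambda_k)g_{k+1}\ \ge\ \varepsilon_k+\bigl(1-(1-\rho)\lambda_k\bigr)g_{k+1}-o(1).$$

Iterating from $R+o(1)\ge g_1$ proves (1). $\square$

**Example.** Take $N=2$, $T=1$ and erasure probabilities $(1,\frac12,\frac12)$. Up to $o(1)$,

$$g_3\ge\tfrac12,\qquad g_2\ge\tfrac12+\tfrac34\cdot\tfrac12=\tfrac78,\qquad R\ge g_1\ge1+\tfrac12\cdot\tfrac78=\tfrac{23}{16}.$$

But $\Phi=1+\frac14+\frac18=\frac{22}{16}$. In the notation of [1], this is the case $D=2$, $(d_1,d_2)=(2,1)$, $(\epsilon_1,\epsilon_2)=(\frac12,1)$. It refutes Theorem 1 and Corollary 1 there.

More generally, let $T<N$. Every factor in the products in (1) is at least $\rho$, and the factor of an intermediate file is strictly larger. If $r\ge2$, the term of the second intermediate file therefore exceeds its term in $\Phi$. **This proves Theorem A(3) for $r\ge2$.**

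The ratio $C/\Phi$ is unbounded. Take $T=N-1$ and erasure probabilities $(1,1/N,\dots,1/N)$. Then $\Phi<2$, while the right side of (1) tends to $N$ as $K\to\infty$.

## 4. Achievability

Fix $\delta>0$. We use the two ingredients of Slepian–Wolf coding [12].

- **Lists.** Suppose a block of $b$ letters is observed through $W$. List all blocks of posterior probability at least $2^{-b(h(W)+\delta)}$. There are at most $2^{b(h(W)+\delta)}$ of them. By the law of large numbers, the true block is listed with probability $1-o(1)$.
- **Hashing.** A string in a known list of size at most $2^a$ is identified by an independent uniformly random hash with at least $2^{a+\delta b}$ values. By the union bound, the error probability is at most $2^{-\delta b}$.

All hash functions are public and independent, and are fixed at the end by averaging. Privacy will hold for every choice of them.

If $T=N$, one server sends a hash of the whole database. The client's list has size at most $2^{n\sum_k(h_k+\delta)}$ under every assignment. No query is needed, and the cost is $\Phi+O(\delta)$. From now on assume $T<N$.

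### A basic scheme

Let $S$ be a random subset of $[K]$ containing each element independently with probability $1-\rho$. Put $L=(N-T)N^K$. Let $\mathbb F=\mathbb F_2$ if $T=1$, and otherwise let $\mathbb F$ be a finite field with at least $N^2$ elements.

The next lemma restates the schemes of Tian, Sun and Chen [9] and of Sun and Jafar [3] in a compact form.

**Lemma 4.** Let each of $K$ messages $w_k$ consist of $L$ symbols from an $\mathbb F$-vector space $\Gamma$. There is a zero-error scheme for retrieving $w_z$ with the following properties.

- The queries depend on neither $\Gamma$ nor the messages. The joint law of any $T$ queries does not depend on $z$.
- Each server returns $N^K$ linear combinations of message symbols.
- Each combination has a *type*, the set of messages it involves. At each server, the proportion of each type is exactly its probability under the law of $S$.
- If $T=1$, each combination is a sum of one symbol from each message in its type.

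*Proof for $T=1$.* Index the symbols as $w_k(u,t)$, where $u\in\mathbb Z_N^K$ and $t\in\mathbb Z_N\setminus\{0\}$. Set $w_k(u,0)=0$. Choose a uniform vector in $\mathbb Z_N^K$. The query $q$ to server $j$ is this vector with $j$ added to coordinate $z$. For every $u$, the server returns

$$\sum_k w_k(u,u_k+q_k).$$

Each query is uniform. The type is the support of $u+q$, which gives the stated proportions. For fixed $u$, the $N$ answers differ only in the $z$th summand. That summand runs through 0 and the $N-1$ symbols $w_z(u,\cdot)$, so subtraction recovers them.

*Proof for $T\ge2$.* For every $u\in[N]^K$, server $j$ returns

$$\sum_{k:\,u_k>T}\langle c_k(j,u),w_k\rangle ,$$

where the vectors $c_k(j,u)\in\mathbb F^L$ form its query. The types have the stated proportions, and each message occurs in $L$ combinations in total.

Let the $L$ vectors $c_z(j,u)$ be a uniformly random ordered basis of $\mathbb F^L$. Fix distinct points $\alpha_{j,t}\in\mathbb F$ for $j,t\in[N]$. Write $u_{-z}$ for $u$ with coordinate $z$ omitted. For $k\ne z$ and $u_k>T$, set

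$$c_k(j,u)=P_{k,u_{-z}}(\alpha_{j,u_z}),$$

where each $P_{k,u_{-z}}$ is a polynomial of degree less than $NT$ with coefficients in $\mathbb F^L$. For each $k$ there are $(N-T)N^{K-2}\cdot NT=\rho L$ coefficient vectors. Choose them as a uniformly random linearly independent family. All choices for different messages are independent.

To decode, fix $u_{-z}$. The unwanted messages contribute the values of a single $\Gamma$-valued polynomial of degree less than $NT$. The $NT$ answers with $u_z\le T$ determine this polynomial. Subtracting it from the other answers leaves the values $\langle c_z(j,u),w_z\rangle$. Over all $u_{-z}$, these determine $w_z$.

For privacy, note that $T$ servers see each polynomial at exactly $NT$ points. These values are an invertible linear transform of its coefficients. So for each $k\ne z$ they see a uniformly random linearly independent family of $\rho L$ vectors. The same is true for $k=z$, and the $K$ families are independent. $\square$

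### Applying the scheme

Split each file into $L$ blocks of length $b=\lfloor n/L\rfloor$. The $O(1)$ leftover letters of all files are sent directly. Each block will supply one message symbol.

If a combination of type $S$ is charged $b(c(S)+O(\delta))$ bits, the total cost is

$$\frac{N^{K+1}}{L}\,\mathbb E\,c(S)+O(\delta)=\frac{\mathbb E\,c(S)}{1-\rho}+O(\delta).\tag{4}$$

For the analysis, label the files so that file $k$ has channel $W_k$. The least element of $S$ is $k$ with probability $(1-\rho)\rho^{k-1}$. With $\max\emptyset=0$, it follows that

$$\frac{\mathbb E\max_{k\in S}h_k}{1-\rho}=\Phi.\tag{5}$$

Put $\ell_k=\lceil b(h_k+2\delta)/\log|\mathbb F|\rceil$.

**Public assignment.** Include $M$ in the queries. Hash each block of file $k$ into $\mathbb F^{\ell_k}$, pad it with zeros to lie in $\Gamma=\mathbb F^{\ell_1}$, and apply Lemma 4. A combination of type $S$ vanishes beyond coordinate $\max_{k\in S}\ell_k$, so the server truncates it there.

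The client obtains the hashes of the desired blocks and decodes them from her lists. By (4) and (5), the cost is $\Phi+O(\delta)$. **This completes Theorem A(1).** $\square$

**Private assignment.** Hash every block into $\Gamma=\mathbb F^{\ell_1}$. Each server computes its answer from Lemma 4, but sends only a hash of that whole answer. This plays the role of the MDS compression in [5]. The client lists the candidates for a combination of type $S$ as follows.

- If $S$ contains a file of entropy $h_1$, she lists all of $\Gamma$.
- If all files in $S$ have entropy 0, she knows the combination.
- When $r=0$ there is no other case. When $T=r=1$, the remaining case has just one unknown summand, the hash of one block of the intermediate file. She uses her list for that block.

Each list has size at most $2^{b(\max_{k\in S}h_k+O(\delta))}$. Their product is a list for the server's whole answer. The law of $S$ is invariant under permutations of the files, so the bound on this product does not depend on $M$. One hash length therefore works for every assignment.

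The client recovers all the answers, then the hashes of the desired blocks, and then the file. The queries and the answer functions do not use $M$ or $Y$, so privacy follows from Lemma 4. By (4) and (5), the cost is $\Phi+O(\delta)$. **This proves Theorem A(2).** $\square$

**Erasures with $T=1$.** Apply Lemma 4 to the raw blocks in $\Gamma=\mathbb F_2^b$, and again let each server hash its answer. A combination is unknown only at positions erased in at least one of its summands. By the law of large numbers, the preceding argument applies with

$$c(S)=1-\prod_{k\in S}(1-\varepsilon_k).$$

Now (4) gives

$$C\le\frac{1-\prod_k\bigl(1-(1-\rho)\varepsilon_k\bigr)}{1-\rho}=\sum_k\varepsilon_k\prod_{i<k}\bigl(1-(1-\rho)\varepsilon_i\bigr).$$

This matches (1) when $\varepsilon_1=1$. The case $T=N=1$ was handled at the start of the section. **This completes Theorem B.** $\square$

## 5. One intermediate file and colluding servers

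It remains to prove Theorem A(3) for $r=1$ and $2\le T<N$. Nothing else depends on this section. The key fact is that pairwise independence forces joint independence for variables whose entropy consists entirely of information about individual bits.

**Lemma 5.** Suppose that, given $B$, the bits of $\xi\in\{\pm1\}^n$ are independent and each is either known or uniform. Let $N$ be fixed, and let $V=(V_1,\dots,V_N)$ satisfy

$$\sum_iI(\xi_i;V_j\mid B)=H(V_j\mid B)-o(n),\qquad I(V_j;V_l\mid B)=o(n)\quad(j\ne l).$$

Then $H(V\mid B)\ge\sum_jH(V_j\mid B)-o(n)$.

*Proof.* Independence of the bits gives, for every $J$,

$$\sum_iI(\xi_i;V_J\mid B)\le I(\xi;V_J\mid B)\le H(V_J\mid B).\tag{6}$$

Put $a_{ji}=\mathbb E[\xi_i\mid V_j,B]$ if bit $i$ is uniform given $B$, and $a_{ji}=0$ otherwise. Then $I(\xi_i;V_j\mid B)=\mathbb E\log(1+a_{ji}\xi_i)$. Define

$$\Lambda_{J,i}=\frac12\sum_{x=\pm1}\prod_{j\in J}(1+a_{ji}x).$$

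This is almost surely positive, because the term $x=\xi_i$ is.

For each uniform bit, compare its posterior given $(V_J,B)$ with the law $x\mapsto\prod_{j\in J}(1+a_{ji}x)/(2\Lambda_{J,i})$. Nonnegativity of relative entropy gives

$$I(\xi_i;V_J\mid B)\ge\sum_{j\in J}I(\xi_i;V_j\mid B)-\mathbb E\log\Lambda_{J,i}.$$

Sum over $i$, and use (6) and the first hypothesis:

$$H(V_J\mid B)\ge\sum_{j\in J}H(V_j\mid B)-\sum_i\mathbb E\log\Lambda_{J,i}-o(n).\tag{7}$$

First take $J=\{j,l\}$. Then $\Lambda_{J,i}=1+y_i$, where $y_i=a_{ji}a_{li}$. By (7) and subadditivity of entropy,

$$\sum_i\mathbb E\ln(1+y_i)\ge-o(n).$$

Next draw $\xi'$ from the law of $\xi$ given $(V_j,B)$, conditionally independently of $V_l$. By (6) for $\xi'$ and data processing,

$$\sum_iI(\xi_i';V_l\mid B)\le I(V_j;V_l\mid B)=o(n).$$

We have $\mathbb Ey_i=\mathbb E[\xi_i'a_{li}]$. This expectation would vanish if $\xi'_i$ and $V_l$ were independent given $B$. Pinsker's inequality therefore gives $|\mathbb Ey_i|\le2\sqrt{I(\xi_i';V_l\mid B)}$, and Cauchy–Schwarz gives $\sum_i\mathbb Ey_i=o(n)$.

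Since $\ln(1+y)\le y-y^2/4$ on $(-1,1]$, these two estimates imply $\sum_i\mathbb Ey_i^2=o(n)$. Hence $\sum_i\mathbb E|a_{ji}a_{li}|=o(n)$ for all $j\ne l$.

Finally take $J=[N]$. Expanding the product shows that $\Lambda_{[N],i}-1$ is the sum of $\prod_{j\in E}a_{ji}$ over the nonempty sets $E$ of even size. Thus

$$\ln\Lambda_{[N],i}\le\Lambda_{[N],i}-1\le2^N\sum_{j<l}|a_{ji}a_{li}|,$$

and (7) gives the claim. $\square$

**End of the proof of Theorem A(3).** The erasure probabilities are $(e,\dots,e,\varepsilon,0,\dots,0)$, where $0<\varepsilon<e$ and $\varepsilon$ is in position $k\ge2$. Abbreviate $G_t(0,\dots,0,s,0,\dots,0)$, with $s$ in position $k$, to $G_t(s)$. Let $\xi=X_k$, and let $B$ consist of the other files together with $\xi^\varepsilon$.

Suppose $C=\Phi$. By diagonalization, choose a sequence of protocols with $R\to\Phi$. Then every inequality used to derive $R\ge\Phi-o(1)$ from (2) and (3) is tight up to $o(1)$. In particular,

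$$G_T(\varepsilon)=\varepsilon+o(1),\qquad
G_N(\varepsilon)=\begin{cases}\varepsilon+o(1)&\text{under the request }(k,m_0),\\ \rho\varepsilon+o(1)&\text{under the request }(k-1,m_0).\end{cases}\tag{8}$$

Under $(k,m_0)$, the concave function $t\mapsto t(G_t(\varepsilon)-\varepsilon)$ is $o(1)$ at the three points $0<T<N$. It is therefore $o(1)$ throughout. So $G_1(\varepsilon)$ and $G_2(\varepsilon)$ both equal $\varepsilon+o(1)$. Because $T\ge2$, this holds under every request.

From now on use the request $(k-1,m_0)$. We check the hypotheses of Lemma 5. The average of $I(V_j;V_l\mid B)$ over pairs is

$$\frac{2n}{N}\bigl(G_1(\varepsilon)-G_2(\varepsilon)\bigr)=o(n),$$

which gives the second hypothesis.

As in Section 3, $G_1(e)\ge G_T(e)\ge e-o(1)$. By concavity,

$$G_1'(\varepsilon)\ge\frac{G_1(e)-G_1(\varepsilon)}{e-\varepsilon}\ge1-o(1).$$

The identity in Lemma 3 now gives

$$\sum_j\sum_iI(\xi_i;V_j\mid B)=n\varepsilon G_1'(\varepsilon)\ge n\varepsilon-o(n)=\sum_jH(V_j\mid B)-o(n).$$

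Together with (6) for each single server, this gives the first hypothesis.

Lemma 5 yields $G_N(\varepsilon)\ge G_1(\varepsilon)-o(1)=\varepsilon-o(1)$. This contradicts (8), since $\rho<1$. $\square$

## 6. Comments on [1]

**Where the achievability proof fails.** The step "Query Specialization" in Section IV-B of [1] asserts that, after level $\ell$, the client recovers *all* files assigned to the $\ell$th channel. These files are then used as noiseless side information at the next level. But when $T<N$, a PIR scheme guarantees only the bin index of the *requested* file. The worked example of the scheme in [1] has $T=N=1$, where all the bin indices are delivered and the problem does not arise.

**The converse.** Lemma 2 of [1] infers that certain conditional entropies nearly agree for different values of $Z$, from an $o(n)$ bound on a mutual information with $Z$. Such a bound holds for every protocol, private or not, because $H(Z)\le\log K$. It does not justify the inference. Our Lemma 1 and the definition of $G$ replace this step.

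**The second theorem.** Theorem 2 of [1] allows the channel of the requested file to be revealed. In our notation, it claims that the optimal cost is

$$\frac1K\sum_{z}\sum_k\rho^{k-1}\min(h_k,h_z).$$

This fails in both directions.

*It can be too small.* In the example of Section 3 it equals $50/48$. Our proof of (1) compares only requests for the fully erased file, so the cost conditional on such a request is still at least $23/16$. For requests for a half-erased file, apply (2) successively to $(\frac12,\frac12,\frac12)$, $(0,\frac12,\frac12)$ and $(0,0,\frac12)$. These lists cover every assignment, so the conditional cost is at least $7/8$. The optimal cost is therefore at least

$$\tfrac13\cdot\tfrac{23}{16}+\tfrac23\cdot\tfrac78=\tfrac{51}{48}.$$

*It can be too large.* Take $K=2$ and $N=T=1$, and let each letter be a pair of bits. One channel reveals the first bit, and the other reveals the second. The formula gives 2. However, the client may announce which component of the desired file she lacks. The server returns the XOR of that component of the two files. She knows that component of the other file, so she decodes at cost 1.
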